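\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\Pt}{\mathscr{P}_2(\R^d)}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lsw}{\ell_{SW}}
\newcommand{\Hneg}{\dot H^{-(d+1)/2}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{Step #1$^\circ$.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gap}{gap}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The sliced Wasserstein length beyond bounded densities]{Comparison theorems for the sliced Wasserstein length beyond bounded densities}
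\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sliced Wasserstein distance $SW$ is not a length metric, and one may ask how much larger the induced length metric $\lsw$ can be. Park and Slep\v{c}ev proved $\lsw(\mu,\nu)\lesssim SW(\mu,\nu)$ when $\mu$ is comparable to a log-concave measure $\lambda$ and $\nu$ is dominated by a multiple of $\lambda$. We prove this inequality for every $\nu$ with finite second moment, provided $\lambda$ is uniform on a convex body, Gaussian, or more generally round. In the plane it holds for every log-concave $\lambda$. On convex domains we compare both metrics with the $\Hneg$ norm without asking the measures to agree near the boundary, and find the optimal H\"older exponent $\frac{d+2}{2d+1}$. Finally, when neither measure is restricted, we show in every dimension $d\geq2$ that $\lsw\lesssim SW_q$ holds if and only if $q>4$. The constant is then independent of the dimension.
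\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item[] $\Pt$ -- probability measures with finite second moment; throughout, $d\geq 2$
\item[] $d\theta$ -- the uniform probability measure on $\Sp$; $\iint$ stands for $\int_{\Sp}\int_\R\cdots dr\,d\theta$
\item[] $|S|$ -- the Lebesgue measure of $S$, or its $d\theta$-measure if $S\subset\Sp$
\item[] $\hat\mu^\theta$ -- the image of $\mu$ under $x\mapsto x\cdot\theta$; its absolutely continuous part has density $\hat\mu(\theta,r)$
\item[] $F_\mu$, $Q_\mu$, $D$ -- tails, quantiles and displacement of the projections; see \eqref{def:FQ} and \eqref{def:SW}
\item[] $R^*g(x)=\int_{\Sp}g(\theta,x\cdot\theta)\,d\theta$ -- the dual Radon transform
\item[] $\|\cdot\|_\sigma$ -- the sliced $\dot H^{-1}$ norm with weight $\sigma$; see \eqref{def:norm}
\item[] $B$ -- the closed unit ball; $\gamma_t$ -- the centered Gaussian measure with covariance $t^2I$
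\item[] $s_K(\zeta)=\sup_{x\in K}x\cdot\zeta$ -- the support function of $K$
\item[] $M_K(x)=(K-x)\cap(x-K)$ -- the Macbeath region of $K$ at $x$, centered at the origin
\end{itemize}

\section{Introduction}

The sliced Wasserstein distance of Rabin, Peyr\'e, Delon, and Bernot~\cite{RPDB} replaces a transport problem in $\R^d$ by a family of problems on the line. The optimal interpolations on the different lines are usually not the projections of one curve of probability measures. Hence the length $\lsw(\mu,\nu)$ of the shortest curve from $\mu$ to $\nu$ can exceed $SW(\mu,\nu)$.

Park and Slep\v{c}ev~\cite[Theorem 5.2]{PS} compared $\lsw$, $SW$ and the $\Hneg$ norm under density bounds on both measures. These bounds exclude empirical measures, and measures with any mass outside the support of the reference measure. In this paper we show that, for a large class of reference measures, the equivalence of $\lsw$ and $SW$ needs bounds on only one of the two measures (Theorem~\ref{thm:one}). We determine what remains of the Sobolev comparison up to the boundary (Theorem~\ref{thm:sob}). We also find exactly which sliced distances control $\lsw$ when nothing is assumed of either measure (Theorem~\ref{thm:four}).

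\subsection{Setting}
For a finite signed measure $f$, a probability measure $\mu$, and $v\in(0,1)$, let
\begin{equation}\label{def:FQ}
F_f(\theta,r)=f(\{x:x\cdot\theta>r\}),\qquad Q_\mu(\theta,v)=\sup\{r:F_\mu(\theta,r)>v\}.
\end{equation}
Thus $r<Q_\mu(\theta,v)$ if and only if $v<F_\mu(\theta,r)$. Since monotone couplings are optimal on the line, for $1\leq q<\infty$
\begin{equation}\label{def:SW}
SW_q^q(\mu,\nu):=\int_{\Sp}W_q^q(\hat\mu^\theta,\hat\nu^\theta)\,d\theta=\int_{\Sp}\int_0^1D^q\,dv\,d\theta,\qquad D:=|Q_\mu-Q_\nu|.
\end{equation}
We write $SW=SW_2$. The metric $\lsw(\mu,\nu)$ is the infimum of the $SW$-lengths of curves in $\Pt$ joining $\mu$ to $\nu$. It satisfies $SW\leq\lsw\leq W_2$.

We call a log-concave probability measure \emph{round} if, after a translation, it has a density $f$ such that for some $k\geq1$
\begin{equation}\label{def:round}
f(y)\leq kf(x)\quad\text{whenever }|y|\geq k|x|.
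\end{equation}
Every log-concave density with bounded support is round, since it is bounded, and bounded below on a ball. So is every log-concave density that is a nonincreasing function of a norm, for instance a Gaussian. So is $e^{-V}$ whenever $cI\leq\nabla^2V\leq CI$ with $c>0$.

\subsection{Summary of results}
We write $X\lesssim Y$ if $X\leq CY$, where $C$ depends only on $d$ and on any parameters shown as subscripts.
\smallskip

\emph{Comparison when one measure is arbitrary.}
Let $\lambda$ be log-concave. Part (i) of \cite[Theorem 5.2]{PS} gives $\lsw(\mu,\nu)\leq2\sqrt{b/a}\,SW(\mu,\nu)$ if $a\lambda\leq\mu\leq b\lambda$ and $\nu\leq b\lambda$, or if these bounds hold for almost all projections. Theorem~\ref{thm:one} shows that if $\lambda$ is round and $a\lambda\leq\mu\leq b\lambda$, then
\[
\lsw(\mu,\nu)\lesssim_\lambda\sqrt{b/a}\;SW(\mu,\nu)\qquad\text{for every }\nu\in\Pt.
\]
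For $d=2$ this holds for all log-concave $\lambda$, with an absolute constant. For log-concave densities in dimension $d\geq3$ that are not round, we obtain the bound with $SW_q$ for every $q>2$. We do not know whether $q=2$ is allowed in that case.
\smallskip

\emph{Comparison with the negative Sobolev norm up to the boundary.}
Let $\mu$ be comparable to the uniform measure on a bounded convex domain $\Omega$. The Sobolev upper bound in \cite[Theorem 5.2]{PS} requires $\mu=\nu$ near $\partial\Omega$. Theorem~\ref{thm:sob} gives, for every probability measure $\nu$ on $\overline\Omega$,
\[
\|\mu-\nu\|_{\Hneg}\lesssim_\mu SW(\mu,\nu)\leq\lsw(\mu,\nu)\lesssim_\mu SW(\mu,\nu)\lesssim_\mu\|\mu-\nu\|_{\Hneg}^{\frac{d+2}{2d+1}}.
\]
The last exponent is optimal on every polytope.
\smallskip

\emph{Comparison for arbitrary pairs of measures.}
Theorem~\ref{thm:four} states that, with an absolute constant $C$,
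\[
\lsw(\mu,\nu)\leq C\sqrt{\tfrac{q}{q-4}}\;SW_q(\mu,\nu)\qquad\text{for all }\mu,\nu\in\Pt\text{ and }q>4.
\]
It also shows that no bound $\lsw\lesssim SW_4$ holds in any dimension $d\geq2$. On the unit ball it gives $\lsw\leq C\sqrt{SW}$ in all dimensions. We do not claim that this last exponent is optimal.

\subsection{Related works}
That $SW$ is not a geodesic metric was shown in \cite{PS} and by Kitagawa and Takatsu~\cite{KT}. Hopper~\cite{Hop} constructed $SW$-geodesics along which $\lsw$ and $W_2$ are not comparable. H\"older bounds for Wasserstein distances in terms of sliced ones go back to Bonnotte~\cite{Bon}. Sharp exponents were found by Carlier, Figalli, M\'erigot, and Wang~\cite{CFMW}, by Niles-Weed and Shkrob~\cite{NWS}, and by Zighem~\cite{Zig}. Through $\lsw\leq W_2$, the last work gives $\lsw\lesssim SW^{2/(d+2)}$ on the unit ball, with an extra logarithm if $d=2$. To our knowledge this was the best bound on $\lsw$ in terms of $SW$ for general measures on a ball.

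Following Peyre~\cite{Pey}, the proof in \cite{PS} estimates the length of the linear interpolation from $\mu$ to $\nu$. For general $\nu$ this length may be infinite. We apply the same estimate to two linear interpolations that meet at a third measure $\sigma$, and the main work is to construct $\sigma$.

Several of our tools come from elsewhere. Coverings by caps and Macbeath regions are due to Ewald, Larman, and Rogers~\cite{ELR} and B\'ar\'any and Larman~\cite{BL}. Arya, da Fonseca, and Mount~\cite{AFM} relate a cap to a polar set of directions, and Pafis~\cite{Paf} studies cap coverings for log-concave measures. Thin perturbations with many vanishing moments, which few directions can detect, appear in the sharpness examples of \cite{CFMW,NWS}; here we use them for an upper bound. In Section~\ref{sec:four}, the oscillating perturbation is of the kind used in \cite{Zig}, and sums of reciprocal distances are used as in \cite{NWS}.

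\section{Basic estimates for the sliced Wasserstein length}\label{sec:basic}

This section contains an upper bound for $\lsw$, a lower bound for $SW$, and a lower bound for $\lsw$. For a finite signed measure $f$ of total mass zero and a finite positive measure $\sigma$, set
\begin{equation}\label{def:norm}
\|f\|_\sigma^2=\iint\frac{F_f^2}{\hat\sigma},
\end{equation}
where $0/0=0$. We often use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:CS}
\frac{(\int\varphi)^2}{\int\psi}\leq\int\frac{\varphi^2}{\psi},\qquad\psi\geq0.
\end{equation}
In particular, $\|\sum_ic_if_i\|_\sigma^2\leq\sum_ic_i\|f_i\|_{\sigma_i}^2$ whenever $c_i\geq0$, $\sum_ic_i\sigma_i\leq\sigma$, and the series on the left converges in total variation.

\begin{lemma}[Interpolation through a third measure]\label{lem:upper}
For $\mu,\nu\in\Pt$ and any probability measure $\sigma$,
\[
\lsw(\mu,\nu)\leq4\|\mu-\sigma\|_\sigma+2\|\mu-\nu\|_\sigma.
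\]
\end{lemma}

\begin{proof}
Assume the right-hand side is finite. Let $\varphi(r)=\min\{r^2,k\}$ and $I_k(\sigma)=\int R^*\varphi\,d\sigma$. Then
\[
I_k(\sigma)-I_k(\mu)=\iint\varphi'F_{\sigma-\mu}\leq2I_k(\sigma)^{1/2}\|\mu-\sigma\|_\sigma,
\]
and letting $k\to\infty$ shows that $\sigma\in\Pt$.

The projections of $\mu_t=(1-t^2)\mu+t^2\sigma$ solve $\partial_t\hat\mu_t^\theta+\partial_r(2tF_{\sigma-\mu})=0$. Since $\mu_t\geq t^2\sigma$, the squared $L^2(\hat\mu_t^\theta)$ norm of the velocity is at most $4\int F_{\sigma-\mu}^2/\hat\sigma\,dr$. The $L^2$ norm of the velocity bounds the $W_2$-speed \cite[Theorem 8.3.1]{AGS}. Integrating in $\theta$ gives $SW(\mu_t,\mu_{t'})\leq2|t-t'|\,\|\mu-\sigma\|_\sigma$. Thus $\lsw(\mu,\sigma)\leq2\|\mu-\sigma\|_\sigma$, and likewise for $\nu$. The triangle inequality finishes the proof.
\end{proof}

Next we rewrite $SW$. Given $(\theta,r)$, let $J_v$ be the interval with endpoints $r$ and $Q_\mu(\theta,v)$. Up to endpoints, $r$ lies between $Q_\mu(\theta,v)$ and $Q_\nu(\theta,v)$ exactly when $v$ lies between $F_\mu(\theta,r)$ and $F_\nu(\theta,r)$. If the projections of $\mu$ have no atoms, Fubini's theorem gives
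\begin{equation}\label{eq:area}
SW^2(\mu,\nu)=2\iint\bigg|\int_{F_\mu}^{F_\nu}|J_v|\,dv\bigg|,\qquad\text{where }\hat\mu^\theta(J_v)=|v-F_\mu(\theta,r)|.
\end{equation}

\begin{lemma}[Truncated lower bound for $SW$]\label{lem:trunc}
Let $\lambda$ be a probability measure with a log-concave density, and let $\tau=\min\{F_\lambda,1-F_\lambda\}$. If $\hat\mu^\theta\leq b\hat\lambda^\theta$ for a.e.\ $\theta$, then for every $\nu\in\Pt$
\[
\iint\frac{\min\{|F_{\nu-\mu}|,b\tau\}^2}{\hat\lambda}\leq2b\,SW^2(\mu,\nu).
\]
\end{lemma}

\begin{proof}
Fix $(\theta,r)$ with $\tau=\tau(\theta,r)>0$. By Pr\'ekopa's theorem, $F_\lambda$ and $1-F_\lambda$ are log-concave in the scalar variable. So $\hat\lambda/F_\lambda$ is nondecreasing and $\hat\lambda/(1-F_\lambda)$ is nonincreasing. It follows that $\hat\lambda\leq2\hat\lambda(\theta,r)$ on any interval with endpoint $r$ and $\hat\lambda^\theta$-mass at most $\tau$.

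If $z=\hat\mu^\theta(J_v)\leq b\tau$, then $J_v$ contains such an interval of $\hat\lambda^\theta$-mass $z/b$. Hence $|J_v|\geq z/(2b\hat\lambda(\theta,r))$. Insert this in \eqref{eq:area} and integrate over $0\leq z\leq\min\{|F_{\nu-\mu}|,b\tau\}$.
\end{proof}

By a \emph{test function} we mean a bounded Borel function $g$ on $\Sp\times\R$ that vanishes for large $|r|$ and is Lipschitz in $r$, uniformly in $\theta$. For a finite set $X\subset\R^d$ let $\Delta_X(\theta,r)=\min_{x\in X}|r-x\cdot\theta|$.

\begin{lemma}[Lower bound for $\lsw$]\label{lem:dual}
Let $\mu$ be supported in a finite set $X$, and let $g$ be a test function with $R^*(g^2)\leq R^*(\Delta_X^2)$ on $\R^d$. Then $\iint gF_{\nu-\mu}\leq\lsw^2(\mu,\nu)$ for every $\nu\in\Pt$.
\end{lemma}

\begin{proof}
Let $(\mu_t)_{t\in[0,1]}$ join $\mu$ to $\nu$ and be $L$-Lipschitz for $SW$. Put $G(\theta,r)=\int_0^rg(\theta,r')\,dr'$ and $P(t)=\int R^*G\,d\mu_t$. Taylor's formula along the monotone couplings gives
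\[
|P(t')-P(t)|\leq\Big(\int R^*(g^2)\,d\mu_t\Big)^{1/2}L|t'-t|+\operatorname{Lip}(g)L^2|t'-t|^2.
\]
Moreover $\int R^*(g^2)\,d\mu_t\leq\int R^*(\Delta_X^2)\,d\mu_t\leq SW^2(\mu,\mu_t)\leq L^2$. Therefore $\iint gF_{\nu-\mu}=P(1)-P(0)\leq L^2$.
\end{proof}

\section{Comparison when one measure is arbitrary}\label{sec:one}

Lemma~\ref{lem:trunc} controls the part of $\|\mu-\nu\|_\mu$ coming from half-spaces on which $\nu$ is not much heavier than $\lambda$. For the other half-spaces we need to place extra mass near their boundaries. We take this mass from caps of convex bodies attached to $\lambda$. We move it in a way that is visible mainly in directions where $\mu$ and $\nu$ already differ.

\subsection{Convex bodies attached to a log-concave measure}
Let $\lambda$ be a probability measure with log-concave density $f$, and define
\[
m(x)=\int_{\R^d}\min\{f(x+z),f(x-z)\}\,dz,\qquad K_t=\{m\geq t\}.
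\]
The function $m$ is continuous, and log-concave by Pr\'ekopa's theorem. For uniform measures it is the symmetry function of Stein~\cite{St}, whose averaging argument we use in (ii) below.

\begin{lemma}\label{lem:m}
There is $A=A(d)\geq1$ with the following properties.
\begin{enumerate}
\item Every closed half-space containing $x$ has $\lambda$-measure at least $m(x)/2$.
\item Every open half-space $H$ contains a point $x$ with $\lambda(H)\leq Am(x)$.
\item If $m(x)\geq At>0$, then $m(x)\leq Af(x)|M_{K_t}(x)|$.
\end{enumerate}
In particular, $K_t$ is a convex body for $0<t\leq1/(2A)$.
\end{lemma}

\begin{proof}
Item (i) holds because the integrand defining $m(x)$ is even in $z$. It implies that $m$ vanishes at infinity.

For log-concave $g$ with $0<\int g<\infty$ and $S=\{g\geq e^{-1}\sup g\}$, we have
\begin{equation}\label{eq:level}
\int g\lesssim|S|\sup g.
\end{equation}
Indeed, if $g(x_0)\geq e^{-1/2}\sup g$, then $\{g\geq e^{-j}\sup g\}\subset x_0+2j(S-x_0)$ for $j\geq1$, and we sum over $j$.

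For (ii), assume $\lambda(H)>0$ and take $g=f\one_H$. Since $\int_S|M_S(x)|\,dx=2^{-d}|S|^2$, some $x\in S$ has $|M_S(x)|\geq2^{-d}|S|$. Then $m(x)\gtrsim|S|\sup g\gtrsim\lambda(H)$.

For (iii), take $g(z)=\min\{f(x+z),f(x-z)\}$. Now $S$ is symmetric, $\sup g=f(x)$, and $f\geq f(x)/e$ on $x+S$. For $y\in S/2$, \eqref{eq:level} gives $m(x+y)\geq|S/2|f(x)/e\geq m(x)/A\geq t$ if $A$ is large. So $S/2\subset M_{K_t}(x)$, and \eqref{eq:level} gives the claim.
\end{proof}

\subsection{Spreading mass from an ellipsoid}
For an ellipsoid $E$ centered at the origin and $h>0$, set
\[
\Phi(E,h)=h^2\int_{\Sp}\Big(1+\frac{s_E(\theta)}{h}\Big)^{-d}d\theta.
\]
The next lemma shows that $\Phi(E,h)$ bounds the cost of spreading mass from $E$ over a distance $h$.

\begin{lemma}\label{lem:spread}
Let $\kappa\geq1$. Suppose that $d=2$, or $E\subset hB$, or $hB\subset\kappa E$. Then there are probability measures $\alpha,\beta$ such that
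\begin{enumerate}
\item $\alpha\lesssim|E|^{-1}\one_{E/2}\,dx$;
\item $\hat\beta(\theta,r)\gtrsim\kappa^{-d}/h$ whenever $|r-x\cdot\theta|\leq8dh$ for all $x\in E/2$;
\item $\|\beta-\alpha\|_\beta^2\lesssim\kappa^d\,\Phi(E,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first choose probability measures $\rho_0,\rho_1$ whose moments agree up to some order $k$. If $d=2$ or $E\subset hB$, take $\rho_0=\delta_0$, $\rho_1=\gamma_1$, and $k=1$.

Otherwise take $k=d$, and let $\rho_0$ be uniform on $B/(4\kappa)$. There is a polynomial $p$ of degree at most $d$ such that $p\rho_0$ and $\gamma_1$ have the same moments up to order $d$, and $|p|\lesssim\kappa^d$ on $B/(4\kappa)$. To see this, dilate by $4\kappa$: the Gram matrix of the monomials on $B$ is invertible, and the relevant moments of $\gamma_{4\kappa}$ are $\lesssim\kappa^d$. For small $c=c(d)>0$, put $\rho_1=\rho_0+c\kappa^{-d}(\gamma_1-p\rho_0)$.

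In all cases $\rho_1\gtrsim\kappa^{-d}\gamma_1$ and $|\rho_1-\rho_0|\leq\rho_0+\gamma_1$. For $0\leq j\leq k$ let
\[
G_j(\theta,r)=\frac1{j!}\int_{x\cdot\theta>r}(x\cdot\theta-r)^j\,d(\rho_1-\rho_0)=-\frac1{j!}\int_{x\cdot\theta\leq r}(x\cdot\theta-r)^j\,d(\rho_1-\rho_0).
\]
Then $|G_j|\lesssim e^{-r^2/2}$ and $F_{\rho_1-\rho_0}=(-\partial_r)^jG_j$.

Let $\phi$ be the image of the probability measure proportional to $(1-|x|^2)_+^{2d}\,dx$ under a linear map taking $B$ onto $E/4$. Then $\hat\phi(\theta,\cdot)$ is the dilate by $s_E(\theta)/4$ of a multiple of $(1-r^2)_+^{2d+(d-1)/2}$. Hence $\int|\partial_r^j\hat\phi|^2/\hat\phi\,dr\lesssim s_E(\theta)^{-2j}$ for $j\leq d$.

Let $\alpha$ and $\beta$ be the convolutions of $\phi$ with the dilates by $h$ of $\rho_0$ and $\rho_1$. Item (i) is immediate, and (ii) follows from $\beta\gtrsim\kappa^{-d}\phi*\gamma_h$. Since $F_{\beta-\alpha}=(-h)^j\,\partial_r^j\hat\phi*G_j(\theta,\cdot/h)$, inequality \eqref{eq:CS} gives
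\[
\int_\R\frac{F_{\beta-\alpha}^2}{\hat\beta}\,dr\lesssim\kappa^dh^{2j+2}\int_\R\frac{|\partial_r^j\hat\phi|^2}{\hat\phi}\,dr\int_\R\frac{G_j^2}{\hat\gamma_1}\,dr\lesssim\kappa^dh^2\Big(\frac{h}{s_E(\theta)}\Big)^{2j}.
\]
Taking $j=0$ and $j=k$, we bound the left-hand side by a multiple of $\kappa^dh^2(1+s_E(\theta)/h)^{-2k}$. Either $2k\geq d$ or $s_E\leq h$, so (iii) follows.
\end{proof}

\subsection{A covering by caps}
Given a convex body $\Omega$, write $C(\theta,h)=\{x\in\Omega:x\cdot\theta\geq s_\Omega(\theta)-h\}$. If $p\in C(\theta,0)$, convexity gives
\begin{equation}\label{eq:homothety}
C(\theta,kh)\subset p+k\,(C(\theta,h)-p)\qquad\text{for }k\geq1.
\end{equation}
The following lemma selects the ellipsoids and bounds their total cost by a part of $SW^2(\mu,\nu)$.

\begin{lemma}\label{lem:caps}
Let $\mu,\nu\in\Pt$ and $0<u\leq\frac12$. Let $\Omega'\subset\Omega$ be convex bodies with $F_\mu(\theta,s_{\Omega'}(\theta))\leq u/4$ for a.e.\ $\theta$. Call $\theta$ active if $Q_\nu(\theta,u)>s_\Omega(\theta)$. There are at most countably many caps $C_i=C(\theta_i,h_i)$ and pairwise disjoint ellipsoids $U_i=x_i+\frac12E_i$ such that:
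\begin{enumerate}
\item $x_i+E_i\subset C_i\subset x_i+dE_i$, the cap $C_i$ meets $\Omega'$, and $M_\Omega(x)\subset2dE_i$ for all $x\in U_i$;
\item for each active $\theta$ there is an $i$ with $s_{E_i}(\theta)\leq4dh_i$ and $|r-x\cdot\theta|\leq8dh_i$ for all $x\in U_i$ and $r\in[s_\Omega(\theta),Q_\nu(\theta,u)]$;
\item $\displaystyle u\sum_i\Phi(E_i,h_i)\lesssim\int_{\Sp}\int_{u/4}^{u/2}D^2\,dv\,d\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1$^\circ$.} For active $\theta$, let $h_\theta=Q_\nu(\theta,u)-s_{\Omega'}(\theta)$. These numbers are positive and uniformly bounded. Also $h_\theta>s_\Omega(\theta)-s_{\Omega'}(\theta)$, so $C(\theta,h_\theta)$ meets $\Omega'$. By John's theorem there is a centered ellipsoid $E_\theta$ with $x_\theta+E_\theta\subset C(\theta,h_\theta)\subset x_\theta+dE_\theta$. Note that $s_{E_\theta}(\theta)\leq h_\theta/2$. For $z\in U_\theta:=x_\theta+\frac12E_\theta$,
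\begin{equation}\label{eq:macbeath}
\tfrac12E_\theta\subset M_\Omega(z)\subset2dE_\theta.
\end{equation}
The first inclusion is clear. For the second, if $z\pm y\in\Omega$ then $z\pm y\in C(\theta,2h_\theta)$, and so $2y\in4dE_\theta$ by \eqref{eq:homothety}.

Group the active directions by the dyadic size of $h_\theta$, and go through the groups from the largest size down. In each group choose a maximal family of sets $U_\theta$ that are disjoint from each other and from those chosen earlier. This gives a countable family satisfying (i). For each active $\theta$ there are $i$ and $z$ with $z\in U_i\cap U_\theta$ and $h_\theta\leq2h_i$. By \eqref{eq:macbeath}, $E_i\subset4dE_\theta$, so $s_{E_i}(\theta)\leq4dh_i$. For $r$ and $x$ as in (ii), we have $|r-z\cdot\theta|\leq2h_\theta$ and $x-z\in E_i$. This proves (ii).

\step{2} Fix $i$ and drop it from the notation. We find many directions near $\theta$ in which the displacement is at least $h/2$. Let $Q=Q_\nu(\theta,u)$, let $p\in C(\theta,0)$, and put $\delta(x)=(p-x)\cdot\theta$.

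The symmetric convex body $P=\{\zeta:|\zeta|+s_E(\zeta)/h\leq1\}$ lies in $B$ and has volume $|B|\,\Phi(E,h)/h^2$. Among its sections orthogonal to $\theta$ the central one is the largest. So $P\cap\theta^\perp$ has $(d-1)$-volume at least $|P|/2$. For $\eta\in\frac1{8d}P\cap\theta^\perp$ we have $|\eta\cdot(x-p)|\leq2d\,s_E(\eta)\leq h/4$ on $C(\theta,h)$. By \eqref{eq:homothety},
\begin{equation}\label{eq:tilt}
|\eta\cdot(x-p)|\leq\tfrac14\max\{h,\delta(x)\}\qquad\text{for all }x\in\Omega.
\end{equation}
Since $\nu(\{y\cdot\theta\geq Q\})\geq u$, at least one of $\eta$ and $-\eta$ satisfies
\begin{equation}\label{eq:half}
\nu(\{y:\ y\cdot\theta\geq Q,\ \eta\cdot(y-p)\geq0\})\geq u/2.
\end{equation}
Let $\Theta$ be the set of directions $\theta'=\zeta/|\zeta|$, where $\zeta=\theta+\eta$ and $\eta\in\frac1{8d}P\cap\theta^\perp$ satisfies \eqref{eq:half}. Here $1\leq|\zeta|\leq\sqrt2$ and $\eta\mapsto\theta'$ is bi-Lipschitz, so
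\begin{equation}\label{eq:Theta}
\Phi(E,h)\lesssim h^2|\Theta|.
\end{equation}
For $\theta'\in\Theta$ and $v<u/2$, \eqref{eq:half} gives $|\zeta|Q_\nu(\theta',v)\geq Q+\eta\cdot p$. For $x\in\Omega'$ we have $Q-x\cdot\theta\geq\max\{h,\delta(x)\}$, so \eqref{eq:tilt} gives $x\cdot\zeta\leq Q+\eta\cdot p-\frac34h$. By hypothesis, $Q_\mu(\theta',v)\leq s_{\Omega'}(\theta')$ for $v\geq u/4$. Hence
\begin{equation}\label{eq:Dbig}
D(\theta',v)\geq h/2\qquad\text{for a.e. }\theta'\in\Theta\text{ and all }v\in(u/4,u/2).
\end{equation}

\step{3} We bound the overlap of the sets $\Theta_i$. Keep the notation of Step 2$^\circ$. By \eqref{eq:tilt}, $\frac34\delta(x)-\frac h4\leq(p-x)\cdot\zeta\leq\frac54\delta(x)+\frac h4$ on $\Omega$. Thus $0\leq s_\Omega(\zeta)-p\cdot\zeta\leq h/4$, and
\[
\tfrac34\delta(x)-\tfrac h4\leq|\zeta|\,\big(s_\Omega(\theta')-x\cdot\theta'\big)\leq\tfrac54\delta(x)+\tfrac h2\qquad\text{on }\Omega.
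\]
It follows that $C(\theta,h)\subset C(\theta',2h)$ and $C(\theta',4h)\subset C(\theta,8h)$. By \eqref{eq:homothety}, the last cap has volume at most $(16d)^d|U|$.

Now fix $\theta'$ and $t>0$. If $\theta'\in\Theta_i$ and $t/2<h_i\leq t$, then $U_i\subset C(\theta',2t)$ and $|C(\theta',2t)|\leq(16d)^d|U_i|$. The $U_i$ are disjoint, so there are at most $(16d)^d$ such indices. Summing over dyadic $t$ and using \eqref{eq:Dbig},
\[
\sum_ih_i^2\,\one_{\Theta_i}(\theta')\lesssim D(\theta',v)^2\qquad\text{for a.e. }\theta'\text{ and all }v\in(u/4,u/2).
\]
Integrating and using \eqref{eq:Theta} proves (iii).
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}[Comparison of $\lsw$ and $SW$ with one arbitrary measure]\label{thm:one}
Let $\lambda$ be a log-concave probability measure, let $0<a\leq b<\infty$, and let $\mu\in\Pt$ satisfy
\begin{equation}\label{cond:mu}
\mu\geq a\lambda\qquad\text{and}\qquad\hat\mu^\theta\leq b\hat\lambda^\theta\ \text{ for a.e. }\theta\in\Sp.
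\end{equation}
Then the following hold for every $\nu\in\Pt$.
\begin{enumerate}
\item If $\lambda$ is round, or if $d=2$, then
\[
SW(\mu,\nu)\leq\lsw(\mu,\nu)\leq C\sqrt{\frac ba}\,SW(\mu,\nu).
\]
Here $C$ depends only on $\lambda$, and is an absolute constant if $d=2$.
\item If $\lambda$ has a density, then $\lsw(\mu,\nu)\lesssim_{\lambda,a,b,q}SW_q(\mu,\nu)$ for every $q>2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The lower bound in \eqref{cond:mu} is imposed on $\mu$ itself, because we remove mass from $\mu$. In \cite{PS} it is imposed only on the projections, and the constant there is dimension-free. Both features can be kept under a tail condition on $\nu$. Suppose $\lambda$ has a density, $a\hat\lambda^\theta\leq\hat\mu^\theta\leq b\hat\lambda^\theta$ for a.e.\ $\theta$, and $\nu(H)\leq b\lambda(H)$ for all half-spaces $H$. Then $|F_{\nu-\mu}|\leq b\tau$. Lemma~\ref{lem:trunc} and Lemma~\ref{lem:upper} with $\sigma=\mu$ give $\lsw(\mu,\nu)\leq2\sqrt{2b/a}\,SW(\mu,\nu)$.
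\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Convolving $\lambda$ and $\mu$ with $\gamma_t$ preserves log-concavity and \eqref{cond:mu}, and $W_2(\mu,\mu*\gamma_t)\to0$ as $t\to0$. So when $d=2$ we may also assume that $\lambda$ has a density $f$. Note that $a\leq1\leq b$.

Let $u$ range over $\{2^{-j}:j\geq1\}$. With $A$ from Lemma~\ref{lem:m}, set
\[
\eps=\frac{1}{4bA^{2d+3}},\qquad\Omega_u=K_{\eps u},\qquad\Omega_u'=K_{u/(4bA)}\subset\Omega_u.
\]
By Lemma~\ref{lem:m}(ii), $F_\mu(\theta,s_{\Omega'_u}(\theta))\leq u/4$ for a.e.\ $\theta$. Lemma~\ref{lem:caps} therefore provides $C_{u,i}$, $h_{u,i}$ and $U_{u,i}=x_{u,i}+\frac12E_{u,i}$.

Let $\varrho_u$ be the inradius of $\Omega_u$. Put $\kappa_u=1$ if $d=2$, and $\kappa_u=d\diam(\Omega_u)/\varrho_u$ if $d\geq3$. We check that Lemma~\ref{lem:spread} applies to $(E_{u,i},h_{u,i},\kappa_u)$ when $d\geq3$. If $h_{u,i}\geq\diam\Omega_u$, then $E_{u,i}\subset h_{u,i}B$. Otherwise $C_{u,i}$ contains a copy of $\Omega_u$ scaled by $h_{u,i}/\diam\Omega_u$, and so $h_{u,i}B\subset\kappa_uE_{u,i}$. Let $\alpha_{u,i},\beta_{u,i}$ be the measures given by Lemma~\ref{lem:spread}, translated by $x_{u,i}$. Lemma~\ref{lem:caps}(iii) gives
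\begin{equation}\label{def:T}
T:=\sum_{u,i}u\,\kappa_u^d\,\Phi(E_{u,i},h_{u,i})\lesssim\sum_u\kappa_u^d\int_{\Sp}\int_{u/4}^{u/2}D^2\,dv\,d\theta.
\end{equation}

\step{1} We construct $\sigma$. Let $x\in U_{u,i}$, and pick $p\in C_{u,i}\cap\Omega_u'$. With $\delta=1/(2d+2)$, we can write $x=(1-\delta)y+\delta p$ for some $y\in x_{u,i}+E_{u,i}\subset\Omega_u$. Log-concavity of $m$ gives $m(x)\geq A\eps u$. By Lemma~\ref{lem:m}(iii) and Lemma~\ref{lem:caps}(i), $|E_{u,i}|^{-1}\lesssim f(x)/m(x)$. For each $u$ the sets $U_{u,i}$ are disjoint. So the density of $\sum_{u,i}u\,\alpha_{u,i}$ at any $x$ is at most a dimensional multiple of
\[
\sum_{u\leq m(x)/(A\eps)}\frac{uf(x)}{m(x)}\lesssim bf(x).
\]
We may thus choose $\omega=c(d)\,a/b\leq1$ such that $\omega\sum_{u,i}u\,\alpha_{u,i}\leq\frac a2\lambda$. Then
\[
\sigma:=\mu+\omega\sum_{u,i}u\,(\beta_{u,i}-\alpha_{u,i})\ \geq\ \frac a2\lambda+\omega\sum_{u,i}u\,\beta_{u,i}
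\]
is a probability measure. By \eqref{eq:CS} and Lemma~\ref{lem:spread}(iii), $\|\mu-\sigma\|_\sigma^2\lesssim T$.

\step{2} We estimate $\|\mu-\nu\|_\sigma^2=\iint F^2/\hat\sigma$, where $F=F_{\nu-\mu}$. On the set where $|F|\leq4\tau/\eps$ we have $|F|\lesssim\min\{|F|,b\tau\}$. Since $\sigma\geq\frac a2\lambda$, Lemma~\ref{lem:trunc} bounds the contribution of this set by a multiple of $\frac baSW^2(\mu,\nu)$.

Consider now the set where $|F|>4\tau/\eps$. By the symmetry $(\theta,r)\mapsto(-\theta,-r)$, it suffices to treat the part where $\tau=F_\lambda$. There $F_\mu\leq bF_\lambda<|F|$, so $F>0$ and
\[
4F_\lambda/\eps<F\leq F_\nu.
\]
Choose $u$ with $u<F_\nu(\theta,r)\leq2u$. Then $r<Q_\nu(\theta,u)$. Also $F_\lambda(\theta,r)<\eps u/2$, so $r>s_{\Omega_u}(\theta)$ by Lemma~\ref{lem:m}(i). The contribution of this part is therefore at most
\[
\sum_u\int_{\{\theta\text{ active for }u\}}\int_{s_{\Omega_u}(\theta)}^{Q_\nu(\theta,u)}\frac{4u^2}{\hat\sigma}\,dr\,d\theta.
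\]
Given $u$ and an active $\theta$, take $i$ from Lemma~\ref{lem:caps}(ii). The inner interval has length $\lesssim h_{u,i}$. On it, $\hat\sigma\gtrsim\omega u\kappa_u^{-d}/h_{u,i}$ by Lemma~\ref{lem:spread}(ii). As $s_{E_{u,i}}(\theta)\leq4dh_{u,i}$, the inner integral is at most a multiple of
\[
\frac{u\kappa_u^d}{\omega}h_{u,i}^2\lesssim\frac{u\kappa_u^d}{\omega}\sum_jh_{u,j}^2\Big(1+\frac{s_{E_{u,j}}(\theta)}{h_{u,j}}\Big)^{-d}.
\]
Integrating the right-hand side in $\theta$ and summing over $u$ gives $T/\omega$. By Lemma~\ref{lem:upper},
\begin{equation}\label{eq:main}
\lsw^2(\mu,\nu)\lesssim\frac ba\big(SW^2(\mu,\nu)+T\big).
\end{equation}

\step{3} It remains to bound $\kappa_u$. The intervals $(u/4,u/2)$ are disjoint. So \eqref{def:T} and \eqref{eq:main} prove (i) when $d=2$, and they prove it for round $\lambda$ once we know that $\kappa_u\lesssim_\lambda1$.

Assume \eqref{def:round}. If $|y|\geq2k|x|$, then for all $z$
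\[
\max_\pm|y\pm z|\geq\tfrac12(|y|+|z|)\geq k\max_\pm\big|x\pm\tfrac{z}{2k}\big|.
\]
Hence $m(y)\leq k'm(x)$, where $k'=k(2k)^d$. In particular $m(0)>0$. Let $t\leq m(0)/k'$ and $L=\max_{y\in K_t}|y|$. Then $m\geq t/k'$ on $\frac L{2k}B$. By log-concavity, $m\geq\sqrt{m(0)t/k'}\geq t$ on $\frac L{4k}B$. So the ratio of the diameter of $K_t$ to its inradius is at most $8k$. For $m(0)/k'\leq t\leq1/(2A)$ this ratio is bounded, because $K_t$ lies between two fixed convex bodies. This proves (i).

In general $m$ decays exponentially, being log-concave and vanishing at infinity. Thus $\kappa_u\lesssim_{\lambda,b}\log(1/u)$, and H\"older's inequality gives
\[
T\lesssim_{\lambda,b}\int_{\Sp}\int_0^1D^2\log^d(1/v)\,dv\,d\theta\lesssim_qSW_q^2(\mu,\nu).
\]
This proves (ii).
\end{proof}

\begin{remark}
Theorem~\ref{thm:one} applies to every realization of the empirical measure $\mu^n$ of $n$ independent samples from $\mu$. For the standard Gaussian on the line, $\Ex W_2^2(\mu,\mu^n)$ is of order $(\log\log n)/n$ \cite{BobLed}. Hence, in each fixed dimension, $\Ex\lsw^2(\gamma_1,\mu^n)$ has exactly this order. The estimate of \cite[Theorem 6.3]{PS} does not cover this case, since its constant is infinite for Gaussians.
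\end{remark}

\section{Comparison with the negative Sobolev norm up to the boundary}\label{sec:sob}

Let $\|f\|_{\Hneg}^2=\int_{\R^d}|\xi|^{-d-1}|\mathcal Ff(\xi)|^2\,d\xi$, where $\mathcal F$ is the Fourier transform. The Fourier slice theorem, Plancherel's identity and polar coordinates give
\begin{equation}\label{eq:plancherel}
\|\mu-\nu\|_{\Hneg}^2=c_d\iint F_{\nu-\mu}^2\qquad\text{for }\mu,\nu\in\Pt.
\end{equation}
Projected densities can vanish at the ends of their supports. As observed in \cite[Remark 5.4]{PS}, this is an obstacle to a linear upper bound. We determine the exact loss.

\begin{theorem}[Comparison on convex domains]\label{thm:sob}
Let $\lambda$ be the uniform probability measure on a bounded open convex set $\Omega$. Let $\mu,\nu\in\Pt$ with $a\lambda\leq\mu\leq b\lambda$, where $a>0$. Then
\begin{equation}\label{eq:chain}
\|\mu-\nu\|_{\Hneg}\lesssim_{\Omega,b}SW(\mu,\nu)\leq\lsw(\mu,\nu)\lesssim_{\Omega,a,b}SW(\mu,\nu).
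\end{equation}
If $\nu$ is supported in $\overline\Omega$, then also
\begin{equation}\label{eq:holder}
\lsw(\mu,\nu)\lesssim_{\Omega,a,b}\|\mu-\nu\|_{\Hneg}^{\frac{d+2}{2d+1}}.
\end{equation}
If $\Omega$ is a polytope, this exponent cannot be increased, even for $\mu=\lambda$ and $\frac12\lambda\leq\nu\leq\frac32\lambda$.
\end{theorem}

\begin{remark}
The first inequality in \eqref{eq:chain} is the average of a one-dimensional estimate already noted by Peyre~\cite{Pey}. The new parts are the last inequality in \eqref{eq:chain}, the bound \eqref{eq:holder}, and its optimality.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
Constants may depend on $\Omega,a,b$. Let $F=F_{\nu-\mu}$ and $N^2=\iint F^2$. Since $\hat\mu$ is bounded, $|J_v|\gtrsim|v-F_\mu|$ in \eqref{eq:area}, so $N\lesssim SW(\mu,\nu)$. Together with Theorem~\ref{thm:one}, this proves \eqref{eq:chain}.

\step{1} Let $\nu$ be supported in $\overline\Omega$. Then $F(\theta,\cdot)$ vanishes outside the projection of $\overline\Omega$. For $r$ in this interval, let $t(\theta,r)$ be the distance from $r$ to the nearer endpoint. The set $\overline\Omega$ contains the convex hull of a fixed ball and any boundary point, so $\hat\mu\gtrsim t^{d-1}$. On the middle third of $J_v$ the concave function $t(\theta,\cdot)$ is at least $\frac13\max\{|J_v|,t(\theta,r)\}$. Thus
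\[
|v-F_\mu(\theta,r)|\gtrsim|J_v|\max\{|J_v|,t(\theta,r)\}^{d-1}.
\]
Use this in \eqref{eq:area}, and apply H\"older's inequality on $\{t<\rho\}$. For every $\rho>0$ we obtain
\[
SW^2(\mu,\nu)\lesssim\iint\min\Big\{|F|^{1+\frac1d},\frac{F^2}{t^{d-1}}\Big\}\lesssim N^{1+\frac1d}\rho^{\frac{d-1}{2d}}+N^2\rho^{1-d}.
\]
The choice $\rho=N^{2/(2d+1)}$ gives $SW(\mu,\nu)\lesssim N^{(d+2)/(2d+1)}$. Now \eqref{eq:holder} follows from \eqref{eq:chain}.

\step{2} Let $\Omega$ be a polytope with a vertex at $0$. There are $c>0$ and a nonempty open set $\Theta\subset\Sp$ such that $x\cdot\theta\geq c|x|$ for $x\in\Omega$ and $\theta\in\Theta$. For such $\theta$ we have $\hat\lambda(\theta,r)\lesssim|r|^{d-1}$.

Fix a nonzero $\psi\in C_c^\infty(\Omega)$ with $\int\psi=0$ and $|\psi|\leq1/(2|\Omega|)$. Let $\mu=\lambda$ and $\nu=\lambda+\psi(x/\rho)\,dx$, where $0<\rho<1$. Then $F(\theta,r)=\rho^dF_\psi(\theta,r/\rho)$, so $N^2$ is a constant multiple of $\rho^{2d+1}$. Since $\mathcal F\psi$ is analytic, $F_\psi$ does not vanish identically on $\Theta\times\R$. As $|F|\leq\tau$, Lemma~\ref{lem:trunc} gives
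\[
\lsw^2(\mu,\nu)\geq SW^2(\mu,\nu)\gtrsim\rho^{1-d}\int_\Theta\int_\R F^2\,dr\,d\theta\gtrsim\rho^{d+2}.
\]
Letting $\rho\to0$ proves optimality.
\end{proof}

\section{Comparison for arbitrary pairs of measures}\label{sec:four}

We now drop all assumptions on $\mu$. The exponent $4$ has a simple origin. Suppose that a fraction $p$ of the projected mass has to cross empty intervals of length $L$. Spreading a fraction $\eps$ of $\mu$ over the distance $L$ costs $\eps L^2$, and the crossing then costs $pL^2/\eps$. The best choice of $\eps$ gives $L^2\sqrt p$, which is the size of $SW_4^2$. We begin with the example that will show that this cost cannot be reduced.

\begin{lemma}[An example at a single scale]\label{lem:block}
There is $c_0=c_0(d)\in(0,1)$ such that for every large $L$ one can find a set $Y\subset\R^d$ of $n$ points, a probability measure $\nu_1$ on $Y$, a test function $g_1$, and a function $w:\Sp\to[0,\frac12]$ with the following properties. Here $\mu_1$ is uniform on $Y$ and $F_1=F_{\nu_1-\mu_1}$.
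\begin{enumerate}
\item If $y$ is a point of $Y$ nearest to $x\in\R^d$, then $\sum_{y'\in Y\setminus\{y\}}|x-y'|^{-1}\lesssim1/L$.
\item $|F_1(\theta,r)|\leq w(\theta)/n$ and $\int w\,d\theta\lesssim L^{-4}$.
\item For a.e.\ $\theta$ there is a coupling of $\hat\mu_1^\theta$ and $\hat\nu_1^\theta$ whose displacement $Z_\theta$ satisfies $\mathbb P(Z_\theta\neq0)\leq w(\theta)$. Moreover $\int\Ex Z_\theta^4\,d\theta\lesssim1$.
\item $g_1=0$ where $\Delta_Y\leq c_0L$. Moreover $R^*(g_1^2)\lesssim L^2$ and $\iint g_1F_1\gtrsim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1$^\circ$.} Let $N=L^{4/(d-1)}$. Fix a nonzero smooth $\chi\geq0$ supported in $B/4$, and let $\psi=-\partial_1(\chi\sin Nx_1)$. By the divergence theorem,
\[
F_\psi(\theta,r)=\theta_1\int_{x\cdot\theta=r}\chi\sin Nx_1.
\]
Integrate by parts along the hyperplane. After multiplying $\chi$ by a small constant, we get
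\[
|F_\psi(\theta,r)|\leq w_0(\theta):=\tfrac14\Big(1+N\sqrt{1-\theta_1^2}\Big)^{-d},\qquad\int w_0\,d\theta\lesssim N^{1-d}=L^{-4}.
\]
Set $w=w_0+\frac14L^{-4}$. If $|\theta-e_1|\leq1/N$ and $N$ is large, then
\[
\int_\R F_\psi\sin Nr\,dr=\theta_1\int\chi\sin(Nx_1)\sin(Nx\cdot\theta)\,dx\geq\theta_1\int\chi\,\big(\sin^2Nx_1-\tfrac14\big)\,dx\gtrsim1.
\]
So for some $c_0\in(0,1)$ we have $\int F_\psi^2\,dr\geq c_0$ on a set of directions of measure $\gtrsim L^{-4}$.

\step{2} Divide $[-\frac12,\frac12]^d$ into $n$ equal cubes $S$, and choose independent uniform points $y_S\in S$. Let $Y_0=\{y_S\}$ and
\[
\mu_0=\frac1n\sum_S\delta_{y_S},\qquad\nu_0=\frac1n\sum_S\Big(1+\int_S\psi\Big)\delta_{y_S},\qquad F_0=F_{\nu_0-\mu_0}.
\]
Keep $L$ fixed and let $n\to\infty$. Only cubes meeting the hyperplane contribute to $nF_0-F_\psi$. Hence $nF_0\to F_\psi$, uniformly in $(\theta,r)$ and in the positions of the points. For large $n$, then, $\nu_0$ is a probability measure, $n|F_0|\leq w$, and $F_0=0$ for $|r|\geq\frac13$.

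Let $\gap(\theta,r)\leq\sqrt d$ be the length of the bounded component of $\R\setminus\{y_S\cdot\theta\}_S$ that contains $r$, and zero if there is none. A subset $V$ of the cube misses $Y_0$ with probability $\prod_S(1-n|V\cap S|)\leq e^{-n|V|}$. For $|r|\leq\frac13$ and $t\leq\sqrt d$, each of the slabs $\{0<\pm(x\cdot\theta-r)<t\}$ meets $B/2$ in volume $\gtrsim t$. Therefore $\Ex\gap(\theta,r)^3\lesssim n^{-3}$. Also, the expected number of pairs of points at distance less than $c/n$ is $\lesssim n^2(c/n)^d\leq c^d$. By Markov's inequality, we can fix a realization in which distinct points are at distance $\gtrsim1/n$ and
\begin{equation}\label{eq:gap}
\int_{\Sp}\int_{-1/3}^{1/3}w\,\gap^3\,dr\,d\theta\lesssim L^{-4}n^{-3}.
\end{equation}

\step{3} Let $Y,\mu_1,\nu_1$ be the dilates of $Y_0,\mu_0,\nu_0$ by $nL$. Item (ii) holds by construction.

For (i), work with $Y_0$. Every point other than the chosen nearest one is at distance $\gtrsim1/n$ from $x$. Boundedly many points lie within $2\sqrt d\,n^{-1/d}$ of $x$. For the others, $|x-y_S|^{-1}\lesssim n\int_S|x-z|^{-1}dz$. Since $d\geq2$, the whole sum is $\lesssim n$. Dilation gives (i).

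For (iii), take $\theta$ for which the projected points are distinct. Across each gap, move the mass $|F_0|$ from one endpoint to the other, to the right if $F_0>0$ and to the left otherwise. Since $n|F_0|\leq\frac12$, no atom gives away more than its mass. This couples $\hat\mu_0^\theta$ with $\hat\nu_0^\theta$ and moves a total mass of at most $w(\theta)$. The fourth moment of the displacement is $\int|F_0|\gap^3dr$. Now use \eqref{eq:gap} and multiply by $(nL)^4$.

For (iv), let $\xi=\min\{1,(n\Delta_{Y_0}/c_0-1)_+\}$ and
\[
g_1(\theta,r)=L^3\,(\xi F_\psi)\big(\theta,\tfrac{r}{nL}\big).
\]
This test function vanishes where $\Delta_Y\leq c_0L$, and $R^*(g_1^2)\leq L^6\int w^2\,d\theta\lesssim L^2$. For each $\theta$ the set $\{\xi<1\}$ has length at most $4c_0$, and $F_\psi^2\leq\frac1{16}$. So Step 1$^\circ$ gives $\iint\xi F_\psi^2\gtrsim L^{-4}$. For large $n$ it follows that $\iint g_1F_1=L^4\iint\xi F_\psi\,nF_0\gtrsim1$.
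\end{proof}

\begin{theorem}[Comparison of $\lsw$ and $SW_q$]\label{thm:four}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $C$ such that for all $d$ and all $\mu,\nu\in\Pt$,
\begin{equation}\label{eq:lorentz}
\lsw^2(\mu,\nu)\leq C\int_0^\infty\mathbb P(D>t)^{1/2}\,t\,dt,
\end{equation}
where $\mathbb P=d\theta\otimes dv$ on $\Sp\times(0,1)$. Consequently $\lsw^2(\mu,\nu)\leq\frac{Cq}{q-4}SW_q^2(\mu,\nu)$ for $q>4$. If $\mu,\nu$ are supported in $B$, then $\lsw^2(\mu,\nu)\leq2C\,SW(\mu,\nu)$.
\item For every $d\geq2$, the ratio $\lsw(\mu,\nu)/SW_4(\mu,\nu)$ is unbounded over distinct finitely supported probability measures on $B$.
\end{enumerate}
Thus $\lsw\lesssim_qSW_q$ holds on $\Pt$ if and only if $q>4$.
\end{theorem}

\begin{proof}
\emph{Step 1$^\circ$.} We prove (i). Constants in this step are absolute. Let $\Lambda^2$ be the integral in \eqref{eq:lorentz}; we may assume $0<\Lambda<\infty$. Put $t_j=2^j\Lambda$, $p_0=1$, and $p_j=\mathbb P(D>t_{j-1})$ for $j\geq1$. Comparison with the integral over $(t_{j-2},t_{j-1})$ gives
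\[
\sum_{j\geq0}\sqrt{p_j}\,t_j^2\leq12\Lambda^2,\qquad\text{and so}\qquad1\leq z:=\sum_{j\geq0}\sqrt{p_j}\leq12.
\]
Let $\sigma=z^{-1}\sum_{j\geq0}\sqrt{p_j}\,\mu*\gamma_{t_j}$. By \eqref{eq:CS}, $\|\mu-\mu*\gamma_t\|_{\mu*\gamma_t}^2\leq\|\delta_0-\gamma_t\|_{\gamma_t}^2=Ct^2$. Hence $\|\mu-\sigma\|_\sigma^2\leq C\Lambda^2$.

Let $k$ be the common density of the projections of $z^{-1}\sum_j\sqrt{p_j}\,\gamma_{t_j}$. It is even, and $k(r)\geq c\sqrt{p_j}/t_j$ for $|r|\leq t_j$. Let $I_v$ be the interval between $Q_\mu(\theta,v)$ and $Q_\nu(\theta,v)$. Then
\[
\hat\sigma(\theta,r)=\int_0^1k(r-Q_\mu(\theta,v))\,dv,\qquad|F_{\nu-\mu}(\theta,r)|\leq\int_0^1\one_{I_v}(r)\,dv.
\]
Apply \eqref{eq:CS}, and split according to the least $j\geq0$ with $D\leq t_j$:
\[
\|\mu-\nu\|_\sigma^2\leq\Ex\int_0^D\frac{dr}{k(r)}\leq C\sum_{j\geq0}\sqrt{p_j}\,t_j^2\leq C\Lambda^2.
\]
Lemma~\ref{lem:upper} gives \eqref{eq:lorentz}. Both consequences follow from $\mathbb P(D>t)\leq\min\{1,(SW_q/t)^q\}$; for the second, take $q=2$ and use $D\leq2$.

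\step{2} For (ii) we combine many scales. Call $(X,\mu,\nu,g)$ \emph{admissible} if $\mu,\nu$ are probability measures on the finite set $X$, and $g$ is a test function with $R^*(g^2)\leq R^*(\Delta_X^2)$. We claim that there are $c,C>0$, depending only on $d$, such that every admissible $(X',\mu',\nu',g')$ yields an admissible $(X,\mu,\nu,g)$ with
\begin{equation}\label{eq:induct}
\iint gF_{\nu-\mu}\geq\iint g'F_{\nu'-\mu'}+c,\qquad SW_4^4(\mu,\nu)\leq SW_4^4(\mu',\nu')+C.
\end{equation}
Start from $(\{0\},\delta_0,\delta_0,0)$ and apply the claim $j$ times. By Lemma~\ref{lem:dual}, the resulting pair has $\lsw^2\geq cj$ and $SW_4^2\leq\sqrt{Cj}$. The ratio is invariant under dilations, so (ii) follows.

To prove the claim, choose $M\geq1$ such that $X'\subset MB$, $|g'|\leq M$, and $g'=0$ for $|r|>M$. Apply Lemma~\ref{lem:block} with $L$ large. Below, $O(\cdot)$ and $o(1)$ refer to $L\to\infty$ and may depend on the primed data.

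Say that $y\in Y$ is \emph{isolated} for $\theta$ if $|(y-y')\cdot\theta|>4\sqrt L$ for all other $y'\in Y$. We will use the elementary bound
\begin{equation}\label{eq:band}
|\{\theta:|x\cdot\theta|\leq t\}|\lesssim t/|x|.
\end{equation}
With Lemma~\ref{lem:block}(i), it shows that each $y$ is isolated for all $\theta$ outside a set of measure $O(L^{-1/2})$. Define
\begin{gather*}
X=Y+X',\qquad\mu=\mu_1*\mu',\qquad\nu=\nu_1*\nu',\\
g_2(\theta,r)=\sum_{y\text{ isolated for }\theta}g'(\theta,r-y\cdot\theta),\qquad g=\eps g_1+(1-L^{-1/4})g_2,
\end{gather*}
where $\eps=\eps(d)>0$ is chosen below. For large $L$, the function $g_1$ and the terms of $g_2$ are nonzero on pairwise disjoint sets.

\step{3} We check admissibility. Let $x\in\R^d$, let $y\in Y$ be nearest to $x$, and put $\rho=\min\{|x-y|,L\}$.

Suppose first that $\rho\geq\sqrt L$. By \eqref{eq:band} and Lemma~\ref{lem:block}(i), $\Delta_Y(\theta,x\cdot\theta)\gtrsim\rho$ for at least half of the directions. Since $\Delta_X\geq\Delta_Y-M$, we get $R^*(\Delta_X^2)(x)\gtrsim\rho^2$ for large $L$. By Lemma~\ref{lem:block}(iv), $R^*(g_1^2)(x)\lesssim\rho^2$, because it vanishes when $\rho\leq c_0L$. Also $g_2^2\leq M^2=o(\rho^2)$. So $R^*(g^2)(x)\leq R^*(\Delta_X^2)(x)$ if $\eps$ is a small dimensional constant and $L$ is large.

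Suppose now that $\rho<\sqrt L$. At $(\theta,x\cdot\theta)$, the function $g_1$ vanishes, and so does every term of $g_2$ other than that of $y$. Thus
\[
R^*(g^2)(x)\leq(1-L^{-1/4})\,R^*(\Delta_{X'}^2)(x-y).
\]
If $y$ is isolated for $\theta$, then $\Delta_X(\theta,x\cdot\theta)=\Delta_{X'}(\theta,(x-y)\cdot\theta)$. Hence
\[
R^*(\Delta_X^2)(x)\geq R^*(\Delta_{X'}^2)(x-y)-O(L^{-1/2})\dist(x-y,X')^2.
\]
By \eqref{eq:band} and a union bound, $\dist(\cdot,X')^2\lesssim(\#X')^2R^*(\Delta_{X'}^2)$. Therefore
\[
R^*(\Delta_X^2)(x)\geq\big(1-O(L^{-1/2})\big)R^*(\Delta_{X'}^2)(x-y),
\]
uniformly in $x$. This proves admissibility for large $L$.

\step{4} It remains to prove \eqref{eq:induct}. From $\nu-\mu=(\nu_1-\mu_1)*\nu'+\mu_1*(\nu'-\mu')$ we obtain $F_{\nu-\mu}=G_1+G_2$, where
\[
G_1(\theta,r)=\int F_1(\theta,r-x\cdot\theta)\,d\nu'(x),\qquad G_2(\theta,r)=\frac1n\sum_{y\in Y}F_{\nu'-\mu'}(\theta,r-y\cdot\theta).
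\]
Where $g_1\neq0$ we have $\Delta_Y>M$, so $G_1=F_1$ and $G_2=0$. Hence $\iint g_1F_{\nu-\mu}\gtrsim1$. Next, $|G_1|\leq w/n$ and $\int|g_2|\,dr\leq2M^2n$, so $\iint g_2G_1=O(L^{-4})$. Finally,
\[
\iint g_2G_2=\frac1n\sum_{y\in Y}\int_{\{\theta:\,y\text{ isolated}\}}\int_\R g'F_{\nu'-\mu'}\,dr\,d\theta=\iint g'F_{\nu'-\mu'}+o(1).
\]
These three facts give the first inequality in \eqref{eq:induct}.

For the second, let $Z'_\theta$ be the displacement of the monotone coupling of the projections of $\mu'$ and $\nu'$, taken independent of $Z_\theta$. Then $Z_\theta+Z_\theta'$ is the displacement of a coupling of $\hat\mu^\theta$ and $\hat\nu^\theta$, and $|Z'_\theta|\leq2M$. Splitting according to whether $Z_\theta=0$,
\[
W_4^4(\hat\mu^\theta,\hat\nu^\theta)\leq\Ex(Z'_\theta)^4+8\,\Ex Z_\theta^4+8(2M)^4w(\theta).
\]
Integrate in $\theta$ and use Lemma~\ref{lem:block}(ii) and (iii). The last term contributes $o(1)$, and \eqref{eq:induct} follows.
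\end{proof}

\end{document}
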